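\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[Global existence and blow-up for the mCH equation]{A sharp criterion for global existence for the modified Camassa-Holm equation via the Floquet spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a nowhere dense set, which periodic data generate global solutions of the modified Camassa-Holm (mCH) equation with linear dispersion. The answer is given by one explicit number $\Theta$, computed from the periodic and antiperiodic eigenvalues of the Lax operator. Every $H^1$ solution satisfies $|\arctan m|\le\Theta$, and generic solutions saturate this bound. For every period, there is an open dense set of data on which the solution is global if and only if $\Theta<\pi/2$. It follows that every periodic datum, however small, is a uniform limit of data of longer periods that blow up. On the line, the same bound gives an explicit condition for global existence that allows eigenvalues and resonances.
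\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction and main results}

This paper concerns the Cauchy problem for the modified Camassa-Holm (mCH) equation
\begin{align}
&m_t+\big(m(u^2-u_x^2)\big)_x+\kappa u_x=0,\qquad m=u-u_{xx},\label{mch}\\
&m(0,x)=m_0(x),\label{ic}
\end{align}
on the circle $\mathbb S=\R/L\Z$ or on the line. The constant $\kappa>0$ measures the linear dispersion. After rescaling $u$ and $t$ we may and do take $\kappa=2$. The equation is due to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, and Olver and Rosenau \cite{OR}. It has a Lax pair \cite{Qi,Sc} and arises as a model for shallow water waves \cite{CHL}.

Local well-posedness and sufficient conditions for blow-up were obtained in \cite{GLOQ,CLQZ}. Smooth solitons were constructed in \cite{Ma} and finite-gap solutions in \cite{FLY}, and long-time asymptotics for generic decaying data were derived in \cite{YF}. Yang, Fan and Liu \cite{YFL} used inverse scattering to prove global existence for small data in $H^{2,1}(\R)$. The smallness serves there to exclude eigenvalues and resonances.

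These results leave open where the boundary between global existence and blow-up lies. For the Camassa-Holm equation, McKean \cite{Mc} located it by a sign condition on $m_0$. For \eqref{mch}, data of one sign can blow up \cite{CLQZ}, and we know of no earlier condition that is both necessary and sufficient.

Our aim is to give such a condition on the circle. The spatial part of the Lax pair is
\begin{equation}\label{laxx}
\Phi_x=\frac12\begin{pmatrix}-i\sinh w& m_0\cosh w\\ -m_0\cosh w& i\sinh w\end{pmatrix}\Phi,
\end{equation}
where $z=e^w$ is the spectral parameter of \cite{YFL}. Let $M(w)$ be the monodromy matrix of \eqref{laxx} over one period, and let $\Delta=\tr M$. Denote by $\Sigma$ the zeros of $\Delta^2-4$ in the strip $0<\im w<\pi/2$, repeated according to multiplicity.

For $w=i\beta$ the matrix $M$ is real. The set of $\beta\in(0,\pi/2)$ where $|\Delta|<2$ has finitely many components, which we call \emph{bands}. The entry $M_{12}$ has a fixed sign on each band. Let $\mathcal R$ be the set of upper endpoints of those bands for which the next band has the opposite sign. We define
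\begin{equation}\label{Theta}
\Theta(m_0)=\sum_{w\in\Sigma}\im w-2\sum_{\beta\in\mathcal R}\beta .
\end{equation}
Each $\beta\in\mathcal R$ can be paired with the lower endpoint $\beta^+\ge\beta$ of the next band, and this pair contributes $\beta^+-\beta$ to \eqref{Theta}. Hence
\begin{equation}\label{offaxis}
\Theta(m_0)\ge\sum_{w\in\Sigma,\ \re w\ne0}\im w\ge0 .
\end{equation}
For example, $\Theta(m_0)=|\arctan m_0|$ when $m_0$ is constant. The main result is the following.

\begin{theorem}\label{main}
Let $L>0$. The function $\Theta$ is finite and upper semicontinuous on $H^1(\mathbb S)$, and it is conserved by \eqref{mch}.
\begin{itemize}
\item[(a)] Every solution with $m_0\in H^1(\mathbb S)$ satisfies $\|\arctan m(t)\|_\infty\le\Theta(m_0)$. If $\Theta(m_0)<\pi/2$, there is a unique global solution $m\in C(\R,H^1(\mathbb S))$, and $\|m(t)\|_\infty\le\tan\Theta(m_0)$ for all $t$.
\item[(b)] There is an open dense set $\mathcal O\subset H^1(\mathbb S)$ such that, for $m_0\in\mathcal O$,
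$$\text{the solution is global}\quad\Longleftrightarrow\quad\Theta(m_0)<\frac\pi2 .$$
If $m_0\in\mathcal O$ and $\Theta(m_0)\ge\pi/2$, then $\|m(t)\|_\infty$ becomes infinite in finite time, both forward and backward.
\item[(c)] For $m_0$ in a dense $G_\delta$ subset of $H^1(\mathbb S)$, with maximal existence time $T$,
$$\sup_{0\le t<T}\|\arctan m(t)\|_\infty=\min\{\Theta(m_0),\pi/2\}.$$
\end{itemize}
\end{theorem}

Since $\Theta(0)=0$, small data of a fixed period are global. If the period is allowed to grow, no datum is stable against blow-up.

\begin{corollary}\label{cor}
For every $m_0\in H^1(\mathbb S)$ and $\delta>0$ there are an integer $\ell$ and a trigonometric polynomial $\tilde m_0$ of period $\ell L$ such that $\sup_x\|\tilde m_0-m_0\|_{H^1(x,x+1)}<\delta$ and the solution with datum $\tilde m_0$ blows up in finite time.
\end{corollary}

The upper bound also holds on the line. Let $a$ and $b$ be the scattering coefficients of \cite{YFL}, regarded as functions of $w$, and let $r=b/a$. Their definition is recalled in Subsection \ref{sline}.

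\begin{theorem}\label{line}
Let $m_0\in H^1(\R)\cap W^{1,1}(\R)$. Then the solution satisfies
$$\|\arctan m(t)\|_\infty\le\Theta_\R(m_0):=\frac1\pi\int_\R\log\frac{1+|b(\xi)|}{a(\xi+i\pi/2)}\,d\xi ,$$
and it is global if $\Theta_\R(m_0)<\pi/2$. If $a$ has no real zeros, and $w_k$ are its zeros in $0<\im w<\pi/2$ with multiplicity, then
\begin{equation}\label{Thline}
\Theta_\R(m_0)=2\sum_k\im w_k+\frac1\pi\int_\R\operatorname{arsinh}|r(\xi)|\,d\xi .
\end{equation}
\end{theorem}

\begin{remark}
An exceptional set cannot be avoided in Theorem \ref{main}(b). The proof of Corollary \ref{cor} gives small global data that have $\Theta>\pi/2$ when regarded as $\ell L$-periodic. On the line we prove only sufficiency. The condition there covers the small data of \cite{YFL}, for which $a$ has no zeros and $r$ is small in $L^1(d\xi)$.
\end{remark}

In Lagrangian variables the angle $\theta=\arctan m$ exists for all time, and blow-up occurs exactly when $|\theta|$ reaches $\pi/2$. The problem is therefore to compute $\sup_t\|\theta(t)\|_\infty$. For finite-gap solutions of the focusing NLS, mKdV and sine-Gordon equations, sharp amplitude bounds in terms of the branch points were proved by Bertola and Tovbis \cite{BT} and by Wright \cite{W1,W2}. We borrow from Wright the idea of examining a critical point of the amplitude under all commuting flows. Two further difficulties have to be overcome.

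\begin{itemize}
\item[(1)] The bound must hold for all data, with infinitely many gaps and with multiple eigenvalues, and it must be sharp on the component of the isospectral set that contains the datum. We obtain it from Littlewood's lemma in a strip. The second sum in \eqref{Theta} accounts for the dependence on the component.
\item[(2)] The mCH flow itself must approach the extremal state. This requires a non-resonance property for large data, at a fixed period and for a non-selfadjoint Lax operator. We deform the spectrum by a period-preserving flow of the type introduced by Grinevich and Schmidt \cite{GS}, and show that no resonance persists. The strategy of excluding a persistent common zero of two differentials goes back to Krichever's non-degeneracy theorem \cite{Kr,BK}.
\end{itemize}

We also use polynomial Lax matrices in the manner of Mumford \cite{Mu}. Our density statement for finite-gap data is an analogue of results for Dirac operators \cite{DM,KLT}. The versions needed here are all proved below.

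Section \ref{s2} treats the direct spectral problem and proves the upper bound. Section \ref{s3} shows that finite-gap data are dense and that the bound is attained on their isospectral tori. Section \ref{s4} studies the time evolution on these tori and proves the main results.

\medskip
\noindent{\bf Notations.} With the Pauli matrices $\sigma_k$, put
$$e_1=-\tfrac i2\sigma_3,\qquad e_2=\tfrac i2\sigma_2,\qquad e_3=-\tfrac i2\sigma_1 .$$
Then $[e_1,e_2]=e_3$ and cyclically, and the $e_k$ are orthonormal for the bilinear form $\langle A,B\rangle=-2\tr AB$. We write $w=\xi+i\beta$ and $\mu=\sinh^2w$. The map $w\mapsto\mu$ sends the strip $0<\beta<\pi/2$ conformally onto $\mathbb C\setminus((-\infty,-1]\cup[0,\infty))$. A prime denotes $\partial_\mu$. Vector fields act as derivations, and $C$ denotes constants that are locally uniform in the data.

\section{Direct spectral transform}\label{s2}

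\subsection{Spectral analysis on the Lax pair}

Along the characteristics $x_t=u^2-u_x^2$, the angle $\theta=\arctan m$ satisfies $\theta_t=-2u_x$, and the measure $dy=\sqrt{1+m^2}\,dx$ is conserved. We use $y$ as a label, as in \cite{Ma,YFL}, and put $v=u_x$. Then \eqref{mch} becomes
\begin{equation}\label{lag}
\theta_t=-2v,\qquad u_y=v\cos\theta,\qquad v_y=u\cos\theta-\sin\theta .
\end{equation}
The period $P$ in $y$ satisfies $\int_0^P\cos\theta\,dy=L$. We regard $\theta$ as a function of $\tau=y/P\in\R/\Z$ and work in
$$\X=\Big\{\theta\in H^1(\R/\Z):\int_0^1\cos\theta\,d\tau>0\Big\},\qquad P=L\Big/\int_0^1\cos\theta\,d\tau .$$
The map $m_0\mapsto\theta$ is a homeomorphism of $H^1(\mathbb S)$ onto $\X_0=\{\theta:\|\theta\|_\infty<\pi/2\}$.

\begin{lemma}\label{llag}
The system \eqref{lag} defines a continuous global flow on $\X$. The problem \eqref{mch}--\eqref{ic} has a unique maximal solution that is continuous in $H^1(\mathbb S)$. It exists exactly as long as $\theta(t)\in\X_0$, and $\|m(t)\|_\infty\to\infty$ at a finite endpoint of its interval of existence.
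\end{lemma}

\begin{proof}
The equations $(u\pm v)_y=\pm(u\pm v)\cos\theta\mp\sin\theta$ have unique periodic solutions, because $L>0$. These depend smoothly on $\theta$, and $\|v\|_{H^1}\le C(P)$. Since $(\cos\theta)_t=2v\sin\theta=(u^2-v^2)_y$, the period $P$ is conserved. Thus \eqref{lag} is an ordinary differential equation in $\X$ whose solutions have bounded speed, and they are global.

The same identity allows us to define $x(t,y)$ by $x_y=\cos\theta$ and $x_t=u^2-v^2$. While $\theta(t)\in\X_0$, the map $x(t,\cdot)$ is a $C^1$ diffeomorphism and $m=\tan\theta$ solves \eqref{mch}. Conversely, if a solution $m$ is continuous in $H^1$, then $u^2-u_x^2$ is continuous in $H^2$. Its characteristics are therefore well defined and lead to \eqref{lag}.
\end{proof}

In the variable $y$, the problem \eqref{laxx} reads
\begin{equation}\label{laxy}
\Phi_y=Y\Phi,\qquad Y=\cos\theta\sinh w\,e_1+\sin\theta\cosh w\,e_2 .
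\end{equation}
This makes sense for all $\theta\in\X$. We identify a triple $A=(A_1,A_2,A_3)$ with the matrix
$$A_1\sinh w\,e_1+A_2\cosh w\,e_2+A_3\sinh w\cosh w\,e_3 ,$$
so that $Y=(\cos\theta,\sin\theta,0)$. The commutator, the bilinear form and the derivation $D=\sinh w\cosh w\,\partial_w$ become
\begin{align*}
[A,B]_\mu&=\big((\mu+1)(A_2B_3-A_3B_2),\ \mu(A_3B_1-A_1B_3),\ A_1B_2-A_2B_1\big),\\
\langle A,B\rangle_\mu&=\mu A_1B_1+(\mu+1)A_2B_2+\mu(\mu+1)A_3B_3,\\
DA&=2\mu(\mu+1)A'+\big((\mu+1)A_1,\ \mu A_2,\ (2\mu+1)A_3\big).
\end{align*}

Write the monodromy matrix over $[y,y+P]$ as $M=\frac12\Delta I+N$, with $N=\sum N_ke_k$. We have $Y(-w)=\sigma_2Y(w)\sigma_2$ and $Y(w+i\pi)=\sigma_1Y(w)\sigma_1$, and $M\in SU(2)$ for real $w$. Hence $\Delta$ and the triple $n=n(\mu;y)$ that represents $N$ are real entire functions of $\mu$, of order at most $1/2$. They satisfy
\begin{equation}\label{basic}
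n_y=[Y,n]_\mu,\qquad\langle n,n\rangle_\mu=4-\Delta^2,\qquad\Delta'=-\frac14\int_0^P(n_1\cos\theta+n_2\sin\theta)\,dy .
\end{equation}
The last identity is the variation formula $\Delta_w=\int_0^P\tr(NY_w)\,dy$. Solving \eqref{laxy} at $w=0$ and $w=i\pi/2$, and comparing \eqref{basic} at $\mu=-1$ with \eqref{lag}, we find
\begin{equation}\label{special}
\Delta|_{\mu=0}=2\cos\Big(\frac12\int_0^P\sin\theta\,dy\Big),\quad\Delta|_{\mu=-1}=2\cosh\frac L2,\quad n(-1)=2\sinh\frac L2\,(1,u,v).
\end{equation}

For $w=i\beta$, \eqref{basic} gives
\begin{equation}\label{axis}
4-\Delta^2=n_2^2\cos^2\beta-n_1^2\sin^2\beta-n_3^2\sin^2\beta\cos^2\beta .
\end{equation}
On a band, therefore, $n_2\neq0$, and both $M_{12}=\frac12\cos\beta\,(n_2+n_3\sin\beta)$ and $n_1\sin\beta+n_2\cos\beta$ have the sign of $n_2$. By continuity this sign is independent of $y$ and is preserved by isospectral deformations. The substitution $\theta\to-\theta$ preserves $\Delta$ and reverses all these signs, so it preserves $\Theta$.

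The next lemma produces all the vector fields that we need.

\begin{lemma}\label{lvar}
Let $\nu\in\R\setminus\{-1\}$ and $\iota\in\{0,1\}$. Suppose that $\alpha(y)$ is a real periodic triple with $\alpha_y=[Y,\alpha]_\nu-\iota DY|_{\mu=\nu}$. Then the variation $\delta\theta=\alpha_3$, taken at fixed $\tau$, gives
$$\delta P=\iota P,\qquad\delta\Delta=\frac{\iota D\Delta}{\mu-\nu},\qquad\delta n=\frac{\iota Dn+[\alpha,n]_\mu}{\mu-\nu}.$$
\end{lemma}

\begin{proof}
The first component of the equation is $\partial_y\alpha_1=(\nu+1)(\alpha_3\sin\theta-\iota\cos\theta)$. Hence $\int_0^P\alpha_3\sin\theta\,dy=\iota L$, which gives $\delta P=\iota P$.

In the variable $\tau$, the coefficient of \eqref{laxy} is $PY$. The triple $\iota DY+\alpha_y-[Y,\alpha]_\mu$ is affine in $\mu$, vanishes at $\mu=\nu$, and has slope $\iota Y+\alpha_3\partial_\theta Y$. With $A=\alpha/(\mu-\nu)$, this means that
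\begin{equation}\label{zc}
P^{-1}\delta(PY)=\frac{\iota DY}{\mu-\nu}+A_y-[Y,A].
\end{equation}
The transfer matrix $\Phi=\Phi(y,y_0)$ then satisfies
$$\delta\Phi-\frac{\iota D\Phi}{\mu-\nu}=A(y)\Phi-\Phi A(y_0),$$
because both sides solve the same linear equation and vanish at $y=y_0$. Now take $y=y_0+P$.
\end{proof}

For $\nu\in\R$ let $K_\nu$ be the smooth vector field $\delta\theta=n_3(\nu;\cdot)$ on $\X$. Lemma \ref{lvar} with $\iota=0$, extended to $\nu=-1$ by continuity, gives
\begin{equation}\label{Knu}
K_\nu P=K_\nu\Delta=0,\qquad K_\nu n=[B_\nu,n]_\mu,\qquad B_\nu=\frac{n(\nu)}{\mu-\nu}.
\end{equation}
In particular,
\begin{equation}\label{hess}
K_\nu n_3(\mu)=\frac{n_1(\nu)n_2(\mu)-n_2(\nu)n_1(\mu)}{\mu-\nu}.
\end{equation}
This is symmetric in $\mu$ and $\nu$, so the fields $K_\nu$ commute. They all preserve $\Theta$. By \eqref{special}, the flow \eqref{lag} is generated by $-K_{-1}/\sinh(L/2)$.

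\subsection{Asymptotics of the monodromy matrix}

Put $\zeta=Pe^w/2$. The gauge transformation $\Phi=e^{\theta e_3}\tilde\Phi$ turns \eqref{laxy} into
\begin{equation}\label{gauge}
\tilde\Phi_\tau=\Big(\zeta e_1-\theta_\tau e_3-\frac{P^2}{4\zeta}(\cos2\theta\,e_1-\sin2\theta\,e_2)\Big)\tilde\Phi .
\end{equation}
Normalize $\tilde\Phi(0;\zeta)=I$. Then $\tilde M=\tilde\Phi(1;\zeta)=e^{-\theta(0)e_3}Me^{\theta(0)e_3}$. For $j\ge1$ define
$$\rho_j(\theta)=\|\tilde M(2\pi j)-(-1)^jI\|+\|\tilde\Phi(\tau;2\pi j)-e^{2\pi j\tau e_1}\|_{L^2(0,1)} .$$

\begin{lemma}\label{lasy}
Let $\theta_0\in\X$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there are a neighborhood of $\theta_0$ and a number $\zeta_0$ such that $\|\tilde M-e^{\zeta e_1}\|\le\delta e^{|\im\zeta|/2}$ on this neighborhood for $|\zeta|\ge\zeta_0$.
\item[(ii)] Uniformly for $\theta$ near $\theta_0$, we have $\big(\sum_{j>J}\rho_j(\theta)^2\big)^{1/2}\le C\|\theta-\theta_0\|_{H^1}+o(1)$ as $J\to\infty$.
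\end{itemize}
\end{lemma}

\begin{proof}
(i) By Gronwall's inequality, $e^{-|\im\zeta|/2}\tilde M$ is a Lipschitz function of the coefficient $\theta_\tau\in L^1$, uniformly for $|\zeta|\ge1$. The last term of \eqref{gauge} changes it by $O(1/|\zeta|)$. If $\theta_\tau$ is smooth, it also contributes $O(1/|\zeta|)$, by an integration by parts, since $e_1$ is diagonal and $e_3$ is off-diagonal. Approximating in $L^1$ gives (i).

(ii) For $\zeta=2\pi j$ write $\tilde\Phi=e^{\zeta\tau e_1}U$. Then $U$ is unitary and $U_\tau=WU$, where
$$W=-\theta_\tau(\cos\zeta\tau\,e_3+\sin\zeta\tau\,e_2)+O(1/j).$$
With $\hat W=\int_0^\tau W$ we have $U-I=\hat WU-\int_0^\tau\hat WWU$. Hence $\rho_j\le C(b_j(\theta)+1/j)$, where
$$b_j(\theta)=|I_j(1)|+\|I_j\|_{L^2(0,1)},\qquad I_j(\tau)=\int_0^\tau\theta_\tau(s)e^{2\pi ijs}\,ds .$$
The $b_j$ are seminorms, and $\sum b_j(\theta)^2\le C\|\theta\|_{H^1}^2$ by Bessel's inequality. This proves (ii).
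\end{proof}

Recall that $e^{\zeta e_1}=\cos(\zeta/2)I+2\sin(\zeta/2)e_1$. As $\zeta\to\infty$ on the circles $|\zeta|=(2j+1)\pi$ or on the imaginary axis, part (i) gives
\begin{equation}\label{asy}
\frac{N}{2\sin(\zeta/2)}\to\cos\theta\,e_1+\sin\theta\,e_2,\qquad\frac{4-\Delta^2}{4\sin^2(\zeta/2)}\to1 .
\end{equation}
Part (i) also shows that $\Delta$ determines $P$.

Let $D_j$ be the disc of a small fixed radius about $\zeta=2\pi j$. By Rouch\'e's theorem there is $j_0$ such that the following holds near $\theta_0$. Each $D_j$ with $j\ge j_0$ contains exactly two zeros of $\Delta^2-4$ and one zero of $\Delta'$. The function $\Delta^2-4$ has no other zeros with $\re\zeta\ge0$ and $|\zeta|\ge(2j_0-1)\pi$. Since $\Delta$ is real and $|\Delta|\le2$ for real $w$, the two zeros in $D_j$ are either a real double zero or a pair of simple non-real zeros.

By Cauchy's estimate, $(-1)^j\partial_\zeta\tilde M$ is close to $e_1$ on $D_j$. The matrix $\tilde M-(-1)^jI$ is singular at each of the two zeros, and so they satisfy
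\begin{equation}\label{gap}
|\zeta-2\pi j|\le C\rho_j(\theta).
\end{equation}

The set of $\theta\in\X$ for which $\Delta^2>4$ on $\mu\in(-\infty,-1]$ is open, by Lemma \ref{lasy}(i). Let $\X_1$ be its connected component containing $0$. It is invariant under the flows of the $K_\nu$, under translations, and under $\theta\to-\theta$.

\begin{lemma}\label{lusc}
We have $\X_0\subset\X_1$, and $\Theta$ is finite and upper semicontinuous on $\X_1$.
\end{lemma}

\begin{proof}
For $w=\xi+i\pi/2$ we have $2Y=\cosh\xi\cos\theta\,\sigma_3-\sinh\xi\sin\theta\,\sigma_2$. Every vector solution $\phi$ of \eqref{laxy} therefore satisfies
\begin{equation}\label{mono}
(|\phi_1|^2-|\phi_2|^2)_y=\cosh\xi\cos\theta\,|\phi|^2 .
\end{equation}
If $\theta\in\X_0$, this excludes Floquet multipliers of modulus one, so $\Delta^2>4$. Since $\X_0$ is convex, $\X_0\subset\X_1$.

By \eqref{gap} and Lemma \ref{lasy}(ii), the discs $D_j$ with $j>J$ contribute at most $C\sum_{j>J}\rho_j/j\le CJ^{-1/2}$ to $\sum_\Sigma\im w$, locally uniformly. The remaining zeros move continuously and do not meet the line $\im w=\pi/2$. Hence $\sum_\Sigma\im w$ is finite and continuous.

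Given $\beta\in\mathcal R$, choose a point just below $\beta$ and a point just above $\beta^+$. For nearby data these points lie in bands of opposite signs, so they enclose a point of $\mathcal R$. Thus $\sum_{\mathcal R}\beta$ is lower semicontinuous.
\end{proof}

\subsection{A trace formula and the upper bound}

We use Littlewood's lemma \cite[\S9.9]{Ti} in the following form. Let $F$ be meromorphic near the rectangle $|\xi|\le\xi_0$, $0\le\beta\le\pi/2$, without zeros or poles on the upper and vertical sides. Assume that $F(-\bar w)=\overline{F(w)}$ and $F(i\pi/2)>0$. Continue $\arg F$ from the value $0$ at $i\pi/2$ along the upper side and then down the right side. Then
\begin{equation}\label{little}
\int_{-\xi_0}^{\xi_0}\log\frac{|F(\xi)|}{|F(\xi+i\pi/2)|}\,d\xi=2\pi\Big(\sum_{\rm zeros}\im w-\sum_{\rm poles}\im w\Big)+2\int_0^{\pi/2}\arg F(\xi_0+i\beta)\,d\beta .
\end{equation}
Put $N_+=N_1+iN_2=n_1\sinh w+in_2\cosh w$, evaluated at $y=0$. Let $\Sigma_+$ denote its zeros in the strip, with multiplicity.

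\begin{Proposition}\label{pupper}
Every $\theta\in\X_1$ satisfies $\|\theta\|_\infty\le\Theta(\theta)$. If $n_3(\cdot\,;0)\equiv0$, then
\begin{equation}\label{trace}
\theta(0)=\sum_{w\in\Sigma}\im w-2\sum_{w\in\Sigma_+}\im w .
\end{equation}
\end{Proposition}

\begin{proof}
Let $F=N_+^2/(4-\Delta^2)$. It has the required symmetry, and $F(i\pi/2)=1$. On the real line all the $N_k$ are real, so
$$|F|=\frac{N_1^2+N_2^2}{N_1^2+N_2^2+N_3^2}\le1 .$$
On the line $\im w=\pi/2$, the entries $N_1$ and $N_2$ are imaginary and $N_3$ is real, so
$$|F|=\frac{|N_1|^2+|N_2|^2}{|N_1|^2+|N_2|^2-N_3^2}\ge1 .$$
The denominator here is $\Delta^2-4>0$. Both inequalities are equalities if $n_3(\cdot\,;0)\equiv0$.

By \eqref{asy}, $\arg F(\xi+i\pi/2)\to2\theta(0)+2\pi k$ as $\xi\to\infty$, for some integer $k$. By the uniformity in Lemma \ref{lasy}(i), $k$ is locally constant on $\X_1$. It vanishes at $\theta=0$, where $F\equiv1$, and hence everywhere.

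Apply \eqref{little} with the right side on the circle $|\zeta|=(2j+1)\pi$. On that side $\arg F\to2\theta(0)$ uniformly as $j\to\infty$. We obtain \eqref{trace} with $\le$ in general, and with equality if $n_3(\cdot\,;0)\equiv0$.

On a band, $-iN_+(i\beta)=n_1\sin\beta+n_2\cos\beta$ has the sign of the band. So for every $\beta\in\mathcal R$ the function $N_+$ has a zero in $i[\beta,\beta^+]$. These intervals are disjoint, and therefore $\theta(0)\le\Theta$. Translations and $\theta\to-\theta$ complete the proof.
\end{proof}

\section{Isospectral tori}\label{s3}

From now on $\Delta$ is regarded as a function of $\mu$. We call $\theta\in\X_1$ \emph{regular} if it has the following two properties.
\begin{itemize}
\item[(R1)] The function $\Delta^2-4$ has finitely many zeros outside $(0,\infty)$, they are all simple, and $\Delta(0)^2\ne4$.
\item[(R2)] There is $\gamma>0$ with $\Delta'(\gamma)=0$, $\Delta''(\gamma)\ne0$ and $\Delta(\gamma)^2<4$.
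\end{itemize}

\subsection{Density of finite-gap data}

\begin{Proposition}\label{pdense}
Regular data are dense in $\X_0$.
\end{Proposition}

\begin{proof}
Fix a small open set on which the description of the discs $D_j$, $j\ge j_0$, holds. Call a zero of $\Delta^2-4$ \emph{low} if it does not come from a disc $D_j$ with $j>j_0$.

\emph{Step 1: the low zeros can be made simple.} In this step we use the variables $x$ and $m$. Shrinking the open set, we may assume that $\int_{\mathbb S}m\,dx\notin2\pi\Z$. Then $m\not\equiv0$, and by \eqref{special} neither $0$ nor $-1$ is a zero. Choose a point at which the number of distinct low zeros is maximal. Near this point each low zero keeps its multiplicity, and so depends smoothly on $m$.

Suppose that one of them, $\mu(m)$, is multiple. Then $\Delta'=0$ there, and hence the partial derivative $\delta_m\Delta$ vanishes. If $M\neq\pm I$ at this zero for some nearby $m$, take $E=N$ at $x=0$. Otherwise $M=\pm I$ identically, so that $\delta_mM$ is a multiple of $M_w$, and we take a traceless $E\ne0$ with $\tr(EM_w)=0$. Now
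$$\delta_mM=\cosh w\;M\int_0^L\Phi^{-1}e_2\Phi\,\delta m\,dx .$$
In both cases it follows that the triple $A$ representing $\Phi E\Phi^{-1}$ has $A_2\equiv0$. This triple solves
$$\partial_xA_1=(\mu+1)mA_3,\qquad\partial_xA_2=-\mu A_3,\qquad\partial_xA_3=A_2-mA_1 .$$
So $A_3=0$, $A_1$ is constant and $mA_1=0$. Hence $A=0$, a contradiction.

We thus obtain $\theta_0$ whose low zeros are simple. The pair in $D_{j_0}$ is then non-real. The zero of $\Delta'$ in $D_{j_0}$ is real and simple, so (R2) holds. These properties persist near $\theta_0$.

\emph{Step 2: the high gaps can be closed.} Let $J$ be large. Let $\eta=(\eta_j)_{j>J}$ be a real sequence in $\ell^2$, and let $h\in H^1$ be real and contain only Fourier modes $|j|>J$. Define $\mathcal F_j(\eta,h)\in\mathfrak{su}(2)$ to be the traceless part of $(-1)^j\tilde M(2\pi j+\eta_j)$ for the datum $\theta=\theta_0+h$. The linear map
$$\mathcal L_j(\eta,h)=\eta_je_1-\int_0^1h_\tau\,(\cos2\pi j\tau\,e_3+\sin2\pi j\tau\,e_2)\,d\tau,\qquad j>J,$$
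is an isomorphism onto $\ell^2(\mathfrak{su}(2))$, with bounds independent of $J$.

The variation of the coefficient of \eqref{gauge} is
$$\delta\tilde Y=\delta\eta_j\,e_1-\delta h_\tau\,e_3+O(1/j)\,(|\delta\eta_j|+\|\delta h\|_{H^1}).$$
Since $\delta\tilde M=\tilde M\int_0^1\tilde\Phi^{-1}\delta\tilde Y\tilde\Phi\,d\tau$ and $\tilde\Phi$ is unitary, we get
$$\|(d\mathcal F_j-\mathcal L_j)(\delta\eta,\delta h)\|\le C\big(\rho_j(\theta)+|\eta_j|+1/j\big)\big(|\delta\eta_j|+\|\delta h\|_{H^1}\big).$$
By Lemma \ref{lasy}(ii), $\|d\mathcal F-\mathcal L\|\le C(\|\eta\|_{\ell^2}+\|h\|_{H^1})+o(1)$ and $\|\mathcal F(0,0)\|=o(1)$ as $J\to\infty$. The contraction principle gives a zero of $\mathcal F$ whose norm is $o(1)$.

For the corresponding datum, each $D_j$ with $j>J$ contains a real double zero of $\Delta^2-4$, and hence no other zero. The zeros in the discs with $j_0<j\le J$ are real or simple, and the low zeros are simple. Thus the datum is regular.
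\end{proof}

\subsection{Polynomial Lax matrices}

Fix a regular datum and its discriminant $\Delta$. The positive zeros of $4-\Delta^2$ have even multiplicities. Let $\Pi(\mu)=\prod(1-\mu/\mu_k)$ be the product over these zeros, each taken with half its multiplicity. By Hadamard's theorem,
$$4-\Delta^2=\Pi^2R ,$$
where $R$ is a polynomial with simple zeros and $R(0)R(-1)\neq0$.

\begin{Proposition}\label{ptorus}
The degree of $R$ is $2g+1$ with $g\ge1$. The orbit $\T$ of the datum under the flows of all the $K_\nu$ is a $g$-dimensional torus, on which these flows are linear. On $\T$ the triple $p=n/\Pi$ is a polynomial in $\mu$, and
\begin{equation}\label{lead}
p=\varrho\,\mu^g(\cos\theta,\sin\theta,0)+O(\mu^{g-1}),\qquad\Delta'=\Pi\varpi,
\end{equation}
where $\varrho\ne0$ is a constant and $\varpi$ is a polynomial of degree $g$. For any distinct negative $\nu_1,\dots,\nu_g$, the fields $K_{\nu_i}$ form a basis of each tangent space of $\T$.
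\end{Proposition}

\begin{proof}
Let $\mathcal I$ be the set of $\theta\in\X_1$ with discriminant $\Delta$.

\emph{Step 1: $p$ is a polynomial on $\mathcal I$.} The form $\langle\cdot,\cdot\rangle_\mu$ is positive definite for $\mu>0$. By \eqref{basic}, $p=n/\Pi$ is therefore entire, and $\langle p,p\rangle_\mu=R$. By \eqref{asy}, $|p_k|^2\le C|R|$ on a sequence of closed curves tending to infinity, so $p$ is a polynomial. Along the real points $\zeta=(2j+1)\pi$, \eqref{asy} gives
$$R^{-1/2}(p_1\sinh w,\ p_2\cosh w,\ p_3\sinh w\cosh w)\to\pm(\cos\theta,\sin\theta,0),$$
with a sign that depends only on $\Delta$. Hence $\deg R=2g+1$ is odd, and the first formula in \eqref{lead} holds with $\varrho$ depending only on $\Delta$. The second follows from \eqref{basic}. By (R2), $\varpi(\gamma)=0$, so $g\ge1$.

\emph{Step 2: $\mathcal I$ is compact.} Let $\mathcal M$ be the set of real polynomial triples with $\deg p_1,\deg p_2\le g$, $\deg p_3\le g-1$ and $\langle p,p\rangle_\mu=R$. It is compact, by positivity of the form for $\mu>0$. By \eqref{lead}, the equation $p_y=[Y,p]_\mu$ is an autonomous polynomial system for the coefficients of $p$. Thus $p(\cdot\,;0)$ determines $\theta$ modulo $2\pi$, and all derivatives of $\theta$ are bounded on $\mathcal I$. Proposition \ref{pupper} bounds $\theta$ itself. Hence $\mathcal I$ is compact, and $\theta\mapsto p(\cdot\,;0)$ is a continuous, locally injective map from $\mathcal I$ to $\mathcal M$.

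\emph{Step 3: $\mathcal M$ is a manifold of dimension $g$.} The triples form a space of dimension $3g+2$. We show that $\delta p\mapsto\langle p,\delta p\rangle_\mu$ maps it onto the polynomials of degree at most $2g+1$.

The polynomials $f_1=\mu p_1$, $f_2=(\mu+1)p_2$ and $f_3=\mu(\mu+1)p_3$ have no common zero, since the zeros of $R$ are simple and differ from $0$ and $-1$. The greatest common divisor $d$ of $f_1$ and $f_2$ does not vanish at $0$ or $-1$, so $\deg d\le g$. The larger of the degrees of $f_1$ and $f_2$ is $g+1$. Counting dimensions, we see that $f_1\delta p_1+f_2\delta p_2$ runs through all multiples of $d$ of degree at most $2g+1$. Finally, $f_3\delta p_3$ runs through all residues modulo $d$.

\emph{Step 4: the flows are locally transitive.} On $\mathcal I$ the field $K_\nu/\Pi(\nu)=p_3(\nu;\cdot)$ is a polynomial in $\nu$ of degree less than $g$. So the $K_{\nu_i}$ span all the $K_\nu$, with constant coefficients, and generate an action of $\R^g$ on $\mathcal I$.

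Suppose that $\sum c_iK_{\nu_i}$ annihilates $p(\cdot\,;0)$ at some point. By \eqref{Knu}, $B=\sum c_iB_{\nu_i}$ commutes with $p$, so $B=\psi p$ for a rational function $\psi$. Since $p$ has no zeros, $\psi$ has at most $g$ poles, all simple. Also $\psi=O(\mu^{-g-1})$ at infinity. Hence $\psi=0$, and all $c_i$ vanish.

By Steps 2 and 3, every orbit is therefore open in $\mathcal I$. So every orbit is also closed, and it is the quotient of $\R^g$ by a cocompact lattice.
\end{proof}

\subsection{The maximal amplitude on a torus}

\begin{Proposition}\label{pmax}
On the torus $\T$ of a regular datum, $\max_\T|\theta(0)|=\Theta$.
\end{Proposition}

\begin{proof}
By Proposition \ref{pupper} it suffices to find a point with $|\theta(0)|\ge\Theta$. There is at least one band, since $|\Delta(0)|<2$. Replacing $\theta$ by $-\theta$ if necessary, we assume that the highest band is positive. Choose a point of $\T$ that maximizes $\theta(0)$, and evaluate everything at $y=0$.

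The first derivatives $K_\nu\theta(0)=n_3(\nu)$ vanish. So $n_3\equiv0$, and $p_1,p_2$ have no common zero. By \eqref{hess}, the second derivatives are $\Pi(\mu)\Pi(\nu)$ times
$$\mathcal K(\mu,\nu)=\frac{p_1(\nu)p_2(\mu)-p_2(\nu)p_1(\mu)}{\mu-\nu}=\sum_{k,l<g}\mathcal K_{kl}\,\mu^k\nu^l .$$
At a maximum the real symmetric matrix $(\mathcal K_{kl})$ is negative semidefinite. Hence $\mathcal K(\mu,\bar\mu)\le0$ for all complex $\mu$. For $G=n_2/n_1=p_2/p_1$ this says, away from the poles, that
\begin{equation}\label{pick}
\frac{\im G(\mu)}{\im\mu}\le0\quad(\mu\notin\R),\qquad G'(\mu)\le0\quad(\mu\in\R).
\end{equation}

Let $w\in\Sigma_+$. It is a simple zero, because $N_+(N_1-iN_2)=4-\Delta^2$. Also $n_1\neq0$ there, and $G=i\tanh w$. If $\re w\ne0$, then $\im\mu$ and $\re\tanh w$ both have the sign of $\re w$, which contradicts \eqref{pick}. Hence $w=i\beta_*$ and $G=-\tan\beta_*$.

As a function of $\beta$, with $\mu=-\sin^2\beta$, the function $G$ is nondecreasing between its poles. By \eqref{axis},
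$$4-\Delta^2=n_1^2\cos^2\beta\,(G^2-\tan^2\beta).$$
Just below $\beta_*$ we have $G<-\tan\beta$. Thus $\beta_*$ is the upper endpoint of a band whose sign is opposite to that of $n_1$ at $\beta_*$.

From $\beta_*$ up to the next band, or up to $\pi/2$ if there is none, we have $\Delta^2\ge4$. There $n_1\ne0$, by \eqref{axis} and \eqref{special}. If there were no next band, then $n_1>0$ at $\beta_*$ by \eqref{special}, and the highest band would be negative. So there is a next band. At its lower endpoint $\beta^+>\beta_*$ we have $G=\pm\tan\beta^+$ and $G\ge-\tan\beta_*$, so $G=\tan\beta^+$. This band therefore has the sign of $n_1$, and $\beta_*\in\mathcal R$.

We have shown that $\Sigma_+\subset i\mathcal R$. Now \eqref{trace} gives $\theta(0)\ge\Theta$.
\end{proof}

\section{Global existence and blow-up}\label{s4}

\subsection{Time evolution on the tori}

In this subsection we prove that resonant tori can be removed by a small perturbation that keeps $L$ fixed.

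\begin{Proposition}\label{pnonres}
Every regular datum is a limit of regular data for which both half-orbits of \eqref{lag} are dense in the torus.
\end{Proposition}

Let $\T$ be the torus of the datum, and let $\gamma$ be as in (R2). Near $\T$ the simple zero $\gamma$ of $\Delta'$ is a smooth function of $\theta$, and $K_\nu\gamma=0$. Consider the equation
\begin{equation}\label{alpha}
\alpha_y=[Y,\alpha]_\gamma-DY|_{\mu=\gamma}.
\end{equation}
The homogeneous equation preserves the positive definite form $\langle\cdot,\cdot\rangle_\gamma$. Its periodic solutions are the multiples of $n(\gamma)$, because $M\ne\pm I$ at $\gamma$. Moreover $\int_0^P\langle DY,n\rangle_\gamma\,dy=-2D\Delta|_{\mu=\gamma}=0$. By the Fredholm alternative, \eqref{alpha} has a unique real periodic solution with $\int_0^P\langle\alpha,n\rangle_\gamma\,dy=0$.

Let $V$ be the smooth vector field $\delta\theta=\alpha_3$. By Lemma \ref{lvar},
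\begin{equation}\label{V}
V\Delta=f\Delta',\qquad Vn=\frac{Dn+[\alpha,n]_\mu}{\mu-\gamma},\qquad f(\mu)=\frac{2\mu(\mu+1)}{\mu-\gamma}.
\end{equation}

\begin{lemma}\label{lcomm}
For real $\nu\ne\gamma$ there is a smooth real function $c_\nu$ near $\T$ such that
\begin{align}
K_\nu\alpha&=\big([B_\nu,\alpha]_\mu-DB_\nu\big)\big|_{\mu=\gamma}+c_\nu n(\gamma),\label{Kalpha}\\
[V,K_\nu]&=\partial_\nu\big(f(\nu)K_\nu\big)-c_\nu K_\gamma .\label{comm}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{zc}, $K_\nu Y=\partial_yB_\nu-[Y,B_\nu]$. Using \eqref{alpha} and the Jacobi identity, we see that $K_\nu\alpha$ and $[B_\nu,\alpha]-DB_\nu$ are both periodic solutions of
$$A_y=[Y,A]+[K_\nu Y,\alpha]-D(K_\nu Y)$$
at $\mu=\gamma$. Their difference is a multiple of $n(\gamma)$, which is \eqref{Kalpha}. With $n=n(\nu)$, the third components of \eqref{V} and \eqref{Kalpha} are
\begin{align*}
Vn_3&=f(\nu)\partial_\nu n_3+\frac{(2\nu+1)n_3+\alpha_1n_2-\alpha_2n_1}{\nu-\gamma},\\
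K_\nu\alpha_3&=\frac{(2\gamma+1)n_3+\alpha_1n_2-\alpha_2n_1}{\nu-\gamma}+\frac{2\gamma(\gamma+1)}{(\nu-\gamma)^2}\,n_3+c_\nu n_3(\gamma).
\end{align*}
Subtracting, and using $f'(\nu)=2-2\gamma(\gamma+1)/(\nu-\gamma)^2$, we obtain \eqref{comm}.
\end{proof}

Let $\T_\epsilon$ be the image of $\T$ under the flow of $V$ at a small time $\epsilon$. A dot will denote $\partial_\epsilon$. By \eqref{V}, the zeros of $\Delta^2-4$, which stay away from $\gamma$, move according to $\dot\mu=-f(\mu)$ and keep their multiplicities. This equation has linear growth at infinity, preserves the real axis, and fixes $0$. Hence all points of $\T_\epsilon$ are regular, with the same $g$.

At these points, \eqref{comm} shows that $[V,K_{\nu_i}]$ lies in the span of $K_{\nu_1},\dots,K_{\nu_g}$. The pull-backs of the $K_{\nu_i}$ under the flow of $V$ therefore solve a linear system in $\epsilon$ and remain tangent to $\T$. So $\T_\epsilon$ is again a torus as in Proposition \ref{ptorus}.

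By the implicit function theorem the period lattices depend smoothly on $\epsilon$. We may thus choose angle variables $\varphi\in(\R/2\pi\Z)^g$ on $\T_\epsilon$ that are smooth in $\epsilon$. For $\chi\in\Z^g$, the frequency
$$\Omega_\chi(\nu)=K_\nu(\chi\cdot\varphi)$$
is constant on $\T_\epsilon$. If $\chi\ne0$, it equals $\Pi(\nu)$ times a nonzero polynomial of degree less than $g$.

Applying \eqref{comm} to $\chi\cdot\varphi$ gives
$$\dot\Omega_\chi(\nu)=(f\Omega_\chi)'(\nu)-c_\nu\Omega_\chi(\gamma)+K_\nu V(\chi\cdot\varphi).$$
Let a bar denote the average over $\T_\epsilon$. The last term has average zero, so
\begin{equation}\label{freq}
\dot\Omega_\chi(\nu)=(f\Omega_\chi)'(\nu)-\bar c_\nu\Omega_\chi(\gamma),\qquad K_\nu V(\chi\cdot\varphi)=(c_\nu-\bar c_\nu)\Omega_\chi(\gamma).
\end{equation}

Since $\Pi(\gamma)\neq0$, the field $K_\gamma$ does not vanish, and some $\chi_0$ has $\Omega_{\chi_0}(\gamma)\ne0$ for small $\epsilon$. Put $h=V(\chi_0\cdot\varphi)/\Omega_{\chi_0}(\gamma)$, so that $K_\nu h=c_\nu-\bar c_\nu$. On the tori $\T_\epsilon$ we now replace $\alpha$ by $\alpha-h\,n(\gamma)$, and accordingly $V$ by $V-hK_\gamma$. Then \eqref{V} still holds, and \eqref{Kalpha} holds with $\bar c_\nu$ in place of $c_\nu$. Moreover, $V\varphi$ is now constant on each torus, by \eqref{freq}. Hence every smooth function $H$ satisfies
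\begin{equation}\label{avg}
\partial_\epsilon\overline H=\overline{VH}.
\end{equation}

The following rigidity statement is the key step.

\begin{lemma}\label{lrigid}
There is no family of nonconstant rational functions $F_\epsilon(\mu)$, defined for $\epsilon$ in an interval, that is smooth in $(\epsilon,\mu)$ and holomorphic in $\mu$ near $\mu=\gamma$, and satisfies
\begin{equation}\label{transport}
\dot F=fF'+\lambda(\epsilon)F
\end{equation}
for some function $\lambda$.
\end{lemma}

\begin{proof}
Suppose that such a family exists. Since $f$ has a pole at $\gamma$, \eqref{transport} forces $F'(\gamma)=0$ for all $\epsilon$. So $F'/\Delta'$ is holomorphic near $\gamma$. It satisfies \eqref{transport} again, because $\dot\Delta=f\Delta'$. By induction, all the functions $(\Delta'^{-1}\partial_\mu)^kF$ are holomorphic near $\gamma$.

Fix $\epsilon$ and choose a local coordinate $s$ with $\Delta=\Delta(\gamma)+s^2$. We have shown that $F$ is even in $s$. The same is then true of the rational function
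$$F_1=(4-\Delta^2)\Big(\frac{F'}{\Delta'}\Big)^2=\frac{RF'^2}{\varpi^2}.$$
By L\"uroth's theorem, $\mathbb C(F,F_1)=\mathbb C(\psi)$ for a rational function $\psi$. It is even in $s$, so $\deg\psi\ge2$.

The quadratic differential $\varpi^2d\mu^2/R=dF^2/F_1$ is the pull-back by $\psi$ of a rational quadratic differential. It has a pole of order $3$ at infinity, and its other poles are simple. At a point where $\psi$ has local degree $e$, a pole of order $k$ pulls back to a pole of order $e(k-2)+2$. So $k=3$ at $\psi(\infty)$, and $e=1$ at $\infty$. Any other preimage of $\psi(\infty)$ would be a further pole of order at least $3$. Hence $\deg\psi=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnonres}]
By Kronecker's theorem, both half-orbits are dense in $\T_\epsilon$ if $\Omega_\chi(-1)\ne0$ for all $\chi\ne0$. By Baire's theorem it is enough to show that, for each $\chi\neq0$, the function $\Omega_\chi(-1)$ does not vanish on an interval of $\epsilon$.

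Suppose that it does. Since $f(-1)=0$, \eqref{freq} gives $\bar c_{-1}\Omega_\chi(\gamma)=0$ on this interval. One of the two factors then vanishes on a subinterval.

\emph{Case 1: $\Omega_\chi(\gamma)=0$.} The function $F=\Omega_\chi/\Delta'$ is rational, nonzero, and tends to zero at infinity. It is holomorphic near $\gamma$, and $\dot F=fF'$ by \eqref{V} and \eqref{freq}. This contradicts Lemma \ref{lrigid}.

\emph{Case 2: $\bar c_{-1}=0$.} Write $K=K_{-1}$ and $Q=B_{-1}$, evaluate all triples at $y=0$, and put
$$F=\frac{\overline{\langle Q_w,N\rangle}}{\Delta_w}=\frac{\overline{\langle DQ,n\rangle_\mu}}{D\Delta},\qquad\text{where}\quad DQ=\frac{\big((1-\mu)n_1(-1),\,-\mu n_2(-1),\,n_3(-1)\big)}{\mu+1}.$$
By \eqref{lead}, $F$ is rational. It has a pole at $-1$, because $n_1(-1)$ is a nonzero constant. By \eqref{Knu} and \eqref{Kalpha}, $K\langle\alpha,n\rangle_\gamma=-\langle DQ,n\rangle_\gamma$. The right side therefore has average zero, and $F$ is holomorphic near $\gamma$.

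It remains to verify \eqref{transport}. With $\lambda=2/(\gamma+1)$, we claim that
\begin{equation}\label{VQ}
VQ-\lambda Q=\frac{DQ+K\alpha-[Q,\alpha]_\mu}{\mu-\gamma}.
\end{equation}
Both sides are rational in $\mu$ and vanish at infinity. The right side has no pole at $\gamma$, by \eqref{Kalpha}. The only remaining pole is a simple one at $-1$. There the residue of the right side is
$$-\frac{2n+Dn+[\alpha,n]_{\mu}}{\gamma+1}\Big|_{\mu=-1}=Vn(-1)-\lambda n(-1),$$
by \eqref{V}. This proves \eqref{VQ}.

Put $A=\alpha/(\mu-\gamma)$ and $\omega=\sinh w\cosh w/(\mu-\gamma)$, so that $\omega\partial_w=f\partial_\mu$. As identities between matrices, \eqref{VQ}, \eqref{V} and \eqref{Knu} read
$$VQ=\omega Q_w+KA-[Q,A]+\lambda Q,\qquad VN=\omega N_w+[A,N],\qquad KN=[Q,N].$$
Differentiate the first identity in $w$ and use the invariance of the bilinear form. This gives
$$V\langle Q_w,N\rangle=\partial_w\big(\omega\langle Q_w,N\rangle\big)+\lambda\langle Q_w,N\rangle+K\langle A_w,N\rangle .$$
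The last term has average zero. Since $\dot\Delta_w=\partial_w(\omega\Delta_w)$, \eqref{avg} yields $\dot F=fF'+\lambda F$. This again contradicts Lemma \ref{lrigid}.
\end{proof}

\subsection{The proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We identify $H^1(\mathbb S)$ with $\X_0$. By Lemma \ref{lusc} and \eqref{Knu}, $\Theta$ is finite, upper semicontinuous and conserved. For the global flow \eqref{lag} put
$$S_\pm(\theta_0)=\sup_{\pm t\ge0}\|\theta(t)\|_\infty .$$
These functions are lower semicontinuous. The flow stays in $\X_1$, so $S_\pm\le\Theta$ by Proposition \ref{pupper}. Together with Lemma \ref{llag}, this proves (a).

Let $\mathcal E$ be the set of regular data in $\X_0$ whose half-orbits are dense in their tori. By Propositions \ref{pdense} and \ref{pnonres}, $\mathcal E$ is dense in $\X_0$. By Proposition \ref{pmax},
$$S_+=S_-=\Theta\quad\text{on }\mathcal E .$$
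The sets $\{\Theta-S_+<1/k\}$ are therefore open and dense, and $S_+=\Theta$ on their intersection. With Lemma \ref{llag}, this proves (c).

For (b), consider the open sets
$$\mathcal G=\{\Theta<\pi/2\},\qquad\mathcal B=\{S_+>\pi/2\}\cap\{S_->\pi/2\},\qquad\mathcal O=\mathcal G\cup\mathcal B .$$
Data in $\mathcal G$ are global. Data in $\mathcal B$ blow up in both directions and have $\Theta>\pi/2$. It remains to show that $\mathcal O$ is dense.

Suppose that a nonempty open set $U$ misses $\mathcal O$. Then $\Theta=\pi/2$ on $U\cap\mathcal E$. Take $\theta_0\in U\cap\mathcal E$. By Proposition \ref{pmax}, a composition $\Psi$ of flows of the $K_{\nu_i}$ carries $\theta_0$ to a point with $|\theta(0)|=\pi/2$. The map $\Psi$ is a local homeomorphism of $\X_1$ and preserves $\Theta$. Hence there is a nonempty open subset of $U$ on which $|(\Psi\theta)(0)|>\pi/2$. On this subset $\Theta>\pi/2$, by Proposition \ref{pupper}. The subset meets $\mathcal E$, which is a contradiction.
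\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{pdense} we may assume that $m_0$ is regular. By (R2), $\Delta$ is real on an arc that crosses the real $\mu$-axis transversally at $\gamma$. So the open strip contains a compact arc, disjoint from the imaginary axis, on which $\Delta=2\cos\vartheta$ with $\vartheta$ running through a real interval.

For the period $\ell L$ the discriminant is $2\cos\ell\vartheta$. The number of points of $\Sigma$ on the arc therefore tends to infinity with $\ell$. For large $\ell$ the sum of their imaginary parts exceeds $\pi/2$. By Hurwitz's theorem and \eqref{offaxis}, $\Theta>\pi/2$ on a neighborhood of $m_0$ in $H^1(\R/\ell L\Z)$. By Theorem \ref{main}(b), every smaller neighborhood contains an open set of data that blow up, and hence a trigonometric polynomial that does.
\end{proof}

\subsection{The problem on the line}\label{sline}

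\begin{proof}[Proof of Theorem \ref{line}]
In the variable $y$ we have $\theta\in H^1\cap W^{1,1}$. If $\|\theta\|_\infty<\pi/2$, then $u\pm v$ are obtained from $\sin\theta$ by integral operators with exponentially decaying kernels. So $\theta\mapsto v$ is locally Lipschitz in $H^1\cap W^{1,1}$, with linear growth as long as $\|\theta\|_\infty$ stays away from $\pi/2$. As in Lemma \ref{llag}, the solution is unique and continues as long as this is the case.

For $0\le\im w\le\pi$ let $\phi^\pm$ be the Jost solutions of \eqref{laxy}, normalized by
$$e^{\frac i2y\sinh w}\phi^-\to\binom10\quad(y\to-\infty),\qquad e^{-\frac i2y\sinh w}\phi^+\to\binom01\quad(y\to+\infty).$$
They are analytic in the open strip and continuous on its closure. Put $a=\det(\phi^-,\phi^+)$. For real $w$, the $\phi^\pm$ are unit vectors, $|b|$ is the modulus of their Hermitian product, and $|a|^2+|b|^2=1$. The system \eqref{lag} is equivalent to $Y_t=Q_y-[Y,Q]$ with $Q=-2(1,u,v)/(\mu+1)$, and $Q$ tends to a diagonal matrix as $|y|\to\infty$. Hence $a$ and $|b|$ are conserved.

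Fix $t$ and $y$, and define
$$F=(\phi^-_1-\phi^-_2)(\phi^+_2-\phi^+_1).$$
Both $F$ and $a$ satisfy the symmetry required in \eqref{little}. The gauge transformation of \eqref{gauge} and the Riemann-Lebesgue lemma, applied to $\theta_y\in L^1$, show that $a\to1$ and $F\to e^{i\theta(y)}$ as $\re w\to+\infty$, uniformly in the strip. In particular $|a|\le1$, by the maximum principle.

For unit vectors $\phi^\pm$ and $e$ in $\mathbb C^2$, one has $2|(\phi^-,e)(e,\phi^+)|\le1+|(\phi^-,\phi^+)|$, since the reflection $2ee^*-I$ is unitary. Taking $e=(1,-1)^T/\sqrt2$ gives $|F|\le1+|b|$ on the real line.

On the line $\im w=\pi/2$ we have $\phi^-=(k_1,ik_2)^T$ and $\phi^+=(il_2,l_1)^T$ with real $k_j,l_j$. By \eqref{mono}, $k_1>|k_2|$ and $l_1>|l_2|$. Hence
$$a=k_1l_1+k_2l_2>0,\qquad F=(k_1-ik_2)(l_1-il_2),\qquad|F|\ge a,\qquad|\arg F|<\pi/2 .$$
In particular, the integrand in $\Theta_\R$ is nonnegative.

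Apply \eqref{little} to $F$, with the lower side raised to $\beta=\delta$. Discard the nonnegative sum over the zeros, let $\delta\to0$, and then let $\xi_0\to\infty$. This gives $\theta(y)\le\Theta_\R$. Replacing $\theta$ by $-\theta$ gives the stated bound, and global existence follows when $\Theta_\R<\pi/2$.

If $a$ has no real zeros, then \eqref{little} applied to $a$ gives
$$\int_\R\log\frac{|a(\xi)|}{a(\xi+i\pi/2)}\,d\xi=2\pi\sum_k\im w_k .$$
Since $\log\frac{1+|b|}{|a|}=\operatorname{arsinh}|r|$, formula \eqref{Thline} follows.
\end{proof}

\end{document}
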